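\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\W{\mathbb W}\def\F{\mathscr F}\def\G{\mathscr G}\def\C{\mathscr C}
\def\L{\mathscr L}\def\d{{\rm d}}\def\e{{\rm e}}\def\nn{\nabla}
\def\pp{\partial}\def\vv{\varepsilon}\def\si{\sigma}\def\rr{\varrho}
\def\<{\langle}\def\>{\rangle}\def\bW{{\bf W}}\def\bd{{\bf d}}\def\bw{{\bf w}}
\newcommand{\nm}[1]{[\![#1]\!]}

\title{\bf Singular Conditional McKean-Vlasov SDEs with
Distribution Dependent Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove strong existence and pathwise uniqueness for McKean-Vlasov SDEs with
common noise whose drift lies in a subcritical Krylov-R\"ockner class and is
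Lipschitz continuous in the conditional law for the sum of the total variation
and $\W_2$ distances. The coefficients of the private and the common noise are
bounded and merely Lipschitz continuous in the state and the conditional law.
Only the private noise is non-degenerate. To our knowledge, earlier uniqueness
results for such drifts required noise coefficients independent of the law.
The proof carries the two-step fixed point argument of Huang and Wang over to
random flows of measures. To this end we build Zvonkin's transformation from a
backward SPDE, and bound its martingale part in BMO through the Fisher
information of the conditional law. This also extends the Krylov-R\"ockner
theorem to coefficients that are arbitrary adapted functionals of the common
noise.
\end{abstract}

\section{Introduction}

When the particles of a mean field system share a source of randomness, their
limit is described by the conditional McKean-Vlasov SDE
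\begin{equation}\label{E1}
\d X_t=b_t(X_t,\mu_t)\d t+\si_t(X_t,\mu_t)\d W_t+\tilde\si_t(X_t,\mu_t)\d B_t,
\quad \mu_t=\L_{X_t|\G_t},\quad t\in[0,T].
\end{equation}
Here $(W,B)$ is a Brownian motion in $\R^m\times\R^n$ on a complete filtered
probability space $(\Omega,\{\F_t\},\P)$. The process $W$ is the private noise,
$B$ is the common noise, and $\mu_t$ is the law of $X_t$ given the common
information $\G_t$. The coefficients are measurable maps on
$[0,T]\times\R^d\times\mathscr P_2$ with values in $\R^d$, $\R^d\otimes\R^m$ and
$\R^d\otimes\R^n$ respectively, where $\mathscr P_2$ is the set of probability
measures on $\R^d$ with finite second moment. For Lipschitz coefficients the
equation is classical, see \cite{KX,CD}.

Without common noise, singular drifts are well understood. The theory of
\cite{Z,V,KR,XXZZ} has been extended to McKean-Vlasov SDEs in, among others,
\cite{RZ,CF,ZG,HW}. In particular, Huang and Wang \cite{HW} allow a noise
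coefficient that is only Lipschitz continuous in the distribution. They freeze
the distribution separately in the drift and in the noise, compare the frozen
equations by Zvonkin's transformation, and solve two fixed point problems in
turn.

With common noise much less is known. Hammersley, \v Si\v ska and Szpruch
\cite{HSS} prove weak uniqueness for bounded drifts that are Lipschitz in total
variation. Their proof uses Girsanov's theorem and needs $\si$ and $\tilde\si$
to be independent of the law. Weak existence for coefficients of low regularity
is studied in \cite{Cr}, and regularization by an additive common noise in
\cite{CJ}. To our knowledge, uniqueness has remained open when general noise
coefficients depend on the conditional law, even uniqueness in law for a drift
given by a bounded measurable kernel. This paper settles that problem.

The obstacle is that freezing $\mu$ leaves coefficients which are random and
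have no regularity in $(t,\omega)$. Removing $B$ by a stochastic flow or by rough
path methods requires more than Lipschitz continuity of $\tilde\si$; see
\cite{HL} for recent rough path results with Krylov-R\"ockner drifts. Backward
SPDEs have been used to treat random irregular coefficients in \cite{DR,ZG2},
but under Malliavin differentiability assumptions, which
$\tilde\si_t(x,\mu_t)$ and $b_t(x,\mu_t)$ are not known to satisfy.

We call a complete sub-filtration $\G_t\subset\F_t$ a \emph{common filtration}
if $\G_0$ is trivial, $B$ is $\G_t$-adapted, and
\begin{equation}\label{CO}
\begin{split}
&\F_t\text{ and }\G_T\text{ are conditionally independent given }\G_t,
\quad t\in[0,T],\\
&W\text{ is a Brownian motion with respect to }\{\F_t\vee\G_T\}.
\end{split}
\end{equation}
The filtration generated by $B$ is one. Larger ones correspond to weak solutions
in the spirit of \cite{HSS}, where $\mu$ need not be a function of $B$. A
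\emph{solution} of \eqref{E1} is a continuous $\F_t$-adapted process $X$ for
which $\mu$ is continuous in $(\mathscr P_2,\W_2)$, the equation holds, and, as
in \cite{KR}, $\int_0^T|b_t(X_t,\mu_t)|^2\d t<\infty$ a.s.

We write $\Sigma=(\si,\tilde\si)$ and $\bW=(W,B)$, give matrices the
Hilbert-Schmidt norm $|\cdot|$, and set
$$\|f\|_{\tilde L^p}:=\sup_{y\in\R^d}\|f\|_{L^p(\{|x-y|\le1\})},\qquad
\|\mu-\nu\|_{var}:=\sup_{|f|\le1}|\mu(f)-\nu(f)|.$$
Fix $K\ge1$, exponents $p,q\in(2,\infty)$ with $\frac dp+\frac2q<1$, and a
function $\kappa:[0,T]\to[0,\infty)$ in $L^q([0,T])$. Our assumptions are as
follows, for all $t\in[0,T]$, $x,y\in\R^d$ and $\mu,\nu\in\mathscr P_2$.

\begin{enumerate}
\item[$(A_0)$] $\|b_t(\cdot,\mu)\|_{\tilde L^p}\le\kappa_t$,
$\ (\si_t\si_t^*)(x,\mu)\ge K^{-1}I$, and
$$|\Sigma_t(x,\mu)|\le K,\qquad |\Sigma_t(x,\mu)-\Sigma_t(y,\mu)|\le K|x-y|.$$
\item[$(A_1)$] $|\Sigma_t(x,\mu)-\Sigma_t(x,\nu)|\le K\W_2(\mu,\nu)$, and
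$$\|b_t(\cdot,\mu)-b_t(\cdot,\nu)\|_{\tilde L^p}\le
\kappa_t\big\{\W_2(\mu,\nu)+\|\mu-\nu\|_{var}\big\}.$$
\end{enumerate}

Choose $r\in(1,2)$ so close to $2$ that its conjugate exponent $r'$ satisfies
$$r'<p,\qquad \vv:=\frac1{r'}-\frac d{2p}-\frac1q>0.$$
Let $\|\cdot\|_2$ be the norm of $L^2(\P)$. For a process $\zeta$, put
$$\nm{\zeta}_{a;s,t}:=\Big\|\Big(\int_s^t|\zeta_\tau|^a\d\tau\Big)^{1/a}\Big\|_2.$$
Constants $C$ depend only on $T,d,m,n,K,p,q,r$ and an upper bound for
$\|\kappa\|_{L^q}$. Initial values are always $\F_0$-measurable and square
integrable.

\begin{thm}\label{T1}
Assume $(A_0)$ and $(A_1)$.
\begin{enumerate}
\item[$(1)$] For every initial value and every common filtration, \eqref{E1} has
a unique solution. It does not depend on the common filtration, $X$ is adapted
to the filtration generated by $(X_0,W,B)$, and $\mu$ is adapted to the
filtration generated by $B$. The law of $(X,\mu,W,B)$ is determined by the law
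of $X_0$.
\item[$(2)$] Any two solutions $X,X'$ with conditional laws $\mu,\mu'$ satisfy
$$\Big\|\sup_{t\in[0,T]}|X_t-X_t'|\Big\|_2+\nm{\,\|\mu-\mu'\|_{var}}_{r;0,T}
\le C\|X_0-X_0'\|_2.$$
\end{enumerate}
\end{thm}

\paragraph{Remark 1.1.}
(1) The conditions on the drift hold for
$b_t(x,\mu)=\int k_t(x,y)\mu(\d y)$ whenever
$\sup_y\|k_t(\cdot,y)\|_{\tilde L^p}\le\kappa_t$. This covers all bounded
measurable kernels and, for $d\ge2$, all kernels with
$|k_t(x,y)|\le c(1+|x-y|^{-\lambda})$ for some $\lambda\in(0,1)$.

(2) Even for $\tilde\si=0$, we do not need the bound on mixed differences of
$\si$ in $(x,\mu)$ that \cite[Theorem 1.2]{HW} requires for drifts Lipschitz in
variation. On the other hand, \cite{HW} also treats Sobolev noise coefficients,
drifts of linear growth and weighted variation distances, which we do not.

\medskip
Theorem \ref{T1} rests on a result for SDEs with random coefficients,
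\begin{equation}\label{E2}
\d X_t=b_t(X_t)\d t+\si_t(X_t)\d W_t+\tilde\si_t(X_t)\d B_t,\qquad t\in[0,T].
\end{equation}
Its solutions are again required to satisfy $\int_0^T|b_t(X_t)|^2\d t<\infty$
a.s. We fix a common filtration and assume the following.

\begin{enumerate}
\item[$(B)$] $b$ and $\Sigma$ are $\G_t$-progressive random fields which satisfy
the bounds in $(A_0)$ for every $\omega\in\Omega$.
\end{enumerate}

\begin{thm}\label{T2}
\begin{enumerate}
\item[$(1)$] Under $(B)$, equation \eqref{E2} has a unique solution for every
initial value. It is adapted to the filtration generated by $\G_t$, $X_0$ and
$W$, and $\E\sup_t|X_t-X_0|^2\le C$.
\item[$(2)$] For $i=0,1$, let $X^i$ solve \eqref{E2} with coefficients
$(b^i,\Sigma^i)$ satisfying $(B)$, and let $\mu^i_t=\L_{X^i_t|\G_t}$. Let
$\alpha,\beta\ge0$ be $\G_t$-progressive processes with
$$\sup_x|\Sigma^1_t(x)-\Sigma^0_t(x)|\le\alpha_t,\qquad
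\|b^1_t-b^0_t\|_{\tilde L^p}\le\kappa_t\beta_t.$$
Then for $0\le s\le t\le T$,
\begin{equation}\label{ST}
\begin{split}
&\Big\|\sup_{[0,t]}|X^1-X^0|\Big\|_2+\nm{\,\|\mu^1-\mu^0\|_{var}}_{r;0,t}\\
&\le C\Big\{\|X_0^1-X_0^0\|_2+\nm{\beta}_{r;0,s}+(t-s)^\vv\nm{\beta}_{r;s,t}
+\nm{\alpha}_{2;0,t}\Big\}.
\end{split}
\end{equation}
\end{enumerate}
\end{thm}

\paragraph{Remark 1.2.}
Non-degeneracy of the common noise cannot replace that of the private noise in
Theorem \ref{T2}. Indeed, for $\si=0$, $\tilde\si=I$ and $b_t(x)=g(x-B_t)$, the
equation is the ODE $\dot y=g(y)$. Also, \eqref{ST} fails for $r=2$, already for
Brownian motions started from two nearby points.

\medskip
Section 2 deduces Theorem \ref{T1} from Theorem \ref{T2}, and Section 3 proves
Theorem \ref{T2}. The two-step scheme, and the comparison of different noise
coefficients through Zvonkin's transformation, are taken from \cite{HW}. We also
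borrow the BMO technique for linear stochastic equations (see \cite{DT}), the
control of singular terms by Fisher information (see \cite{FHM}), and the dual
Yamada-Watanabe argument (see \cite{Ch}). The new ingredients are Lemma
\ref{L4}, whose constants involve no regularity of the coefficients in
$(t,\omega)$, and the resulting estimate \eqref{ST}. The latter has the same
moment in $\omega$ on both sides. This is essential, because distances between
conditional laws are random.

\section{Proof of Theorem \ref{T1}}

In this section we take Theorem \ref{T2} for granted. The plan is to freeze one
random flow $\mu$ in the drift and another one $\nu$ in both noise coefficients.
We first solve for $\nu$, which involves only $\W_2$, and then for $\mu$, which
involves the total variation as well.

For a continuous adapted process $X$ with $\E\sup_t|X_t|^2<\infty$, take a
regular conditional law of its path given $\G_T$. By \eqref{CO}, its time
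marginals are a version of $\L_{X_t|\G_t}$. This version is $\W_2$-continuous in
$t$, and for two such processes
\begin{equation}\label{WW}
\Big\|\sup_{s\le t}\W_2(\L_{X_s|\G_s},\L_{X'_s|\G_s})\Big\|_2
\le\Big\|\sup_{s\le t}|X_s-X_s'|\Big\|_2.
\end{equation}
Let $\gamma$ be the law of $X_0$. Let $\C^\gamma$ be the set of continuous
$\G_t$-adapted $\mathscr P_2$-valued processes $\mu$ with $\mu_0=\gamma$ and
$\E\sup_t\mu_t(|\cdot|^2)<\infty$. Define
$$\bw_t(\mu,\nu):=\Big\|\sup_{s\le t}\W_2(\mu_s,\nu_s)\Big\|_2,\qquad
\bd_t(\mu,\nu):=\bw_t(\mu,\nu)+\nm{\,\|\mu-\nu\|_{var}}_{r;0,t}.$$
The space $\C^\gamma$ is complete under $\bw_T$. Since the total variation is
lower semicontinuous for weak convergence, Fatou's lemma shows that it is also
complete under $\bd_T$.

For $\mu,\nu\in\C^\gamma$, Theorem \ref{T2}(1) gives a unique solution of
$$\d X_t=b_t(X_t,\mu_t)\d t+\Sigma_t(X_t,\nu_t)\d\bW_t$$
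starting from $X_0$. Let $\Phi(\mu,\nu)\in\C^\gamma$ be its flow of conditional
laws. Primes will indicate the same objects for a second initial value $X_0'$.

\begin{lem}\label{L0}
For each $\mu\in\C^\gamma$, the map $\Phi(\mu,\cdot)$ has a unique fixed point
$\Gamma\mu\in\C^\gamma$. There is a constant $c\ge1$ such that for
$\mu\in\C^\gamma$, $\mu'\in\C^{\gamma'}$ and $0\le s\le t\le T$,
\begin{equation}\label{GA}
\bd_t(\Gamma\mu,\Gamma'\mu')\le c\big\{\|X_0-X_0'\|_2+\bd_s(\mu,\mu')
+(t-s)^\vv\bd_t(\mu,\mu')\big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $D$ denote the expression in braces in \eqref{GA}, and let $\tau\le t$.
Apply \eqref{ST} to the times $s\wedge\tau\le\tau$, with
$\beta=\W_2(\mu,\mu')+\|\mu-\mu'\|_{var}$ and $\alpha=K\W_2(\nu,\nu')$. By
\eqref{WW},
\begin{equation}\label{PH}
\bd_\tau\big(\Phi(\mu,\nu),\Phi'(\mu',\nu')\big)^2
\le CD^2+C\int_0^\tau\bw_{\tau'}(\nu,\nu')^2\d\tau'.
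\end{equation}
If $X_0=X_0'$ and $\mu=\mu'$, then $D=0$. Hence $\Phi(\mu,\cdot)$ is a
contraction for the complete metric $\sup_\tau\e^{-\lambda\tau}\bw_\tau$ when
$\lambda$ is large, and $\Gamma\mu$ is well defined. In general, take
$\nu=\Gamma\mu$ and $\nu'=\Gamma'\mu'$ in \eqref{PH}. Since
$\bw_\tau\le\bd_\tau<\infty$, Gronwall's inequality gives \eqref{GA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) By Theorem \ref{T2}(1), solutions of \eqref{E1} correspond one to one to
flows $\mu\in\C^\gamma$ with $\Phi(\mu,\mu)=\mu$, that is, to fixed points of
$\Gamma$. Choose $M\in\mathbb N$ with $c(T/M)^\vv\le\frac14$, and set
$$t_j:=jT/M,\qquad \bd:=\sum_{j=1}^M(4c)^{-j}\bd_{t_j}.$$
This metric is equivalent to $\bd_T$. Sum \eqref{GA} over
$(s,t)=(t_{j-1},t_j)$ with the weights $(4c)^{-j}$. Since
$\bd_0(\mu,\mu')\le\|X_0-X_0'\|_2$, we get
\begin{equation}\label{CN}
\bd(\Gamma\mu,\Gamma'\mu')\le\|X_0-X_0'\|_2+\tfrac12\bd(\mu,\mu').
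\end{equation}
So $\Gamma$ is a contraction on $\C^\gamma$, and \eqref{E1} has a unique
solution for each common filtration.

Now solve \eqref{E1} on the canonical space of $(X_0,W,B)$, with the filtration
of $B$ as common filtration. The solution is a non-anticipative functional
$\Xi(X_0,W,B)$. Evaluate this functional on any other space, with any common
filtration. By \eqref{CO}, $(X_0,W)$ is independent of $\G_T$. Hence
conditioning $\Xi_t(X_0,W,B)$ on $\G_t$ is the same as conditioning it on
$B_{[0,t]}$. Thus $\Xi(X_0,W,B)$ is a solution there, and by uniqueness it is
the only one. The remaining claims in (1) follow.

(2) For two solutions, \eqref{CN} gives
$\bd_T(\mu,\mu')\le C\|X_0-X_0'\|_2$. One more application of \eqref{ST}
completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

A random field is called \emph{smooth} if it is $C^\infty$ in $x$ and it and
each of its $x$-derivatives are bounded uniformly in all variables. We call
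$(b,\Sigma)$ \emph{regular} if $(B)$ holds with a bounded $\kappa$, both fields
are smooth, and $b$ vanishes for $x$ outside a fixed compact set. In Subsections
3.1--3.4 all coefficients are regular. The constants $C$ never depend on these
additional bounds.

\subsection{A BMO lemma and Krylov's estimate}

The first lemma collects classical inequalities of Garsia and Fefferman type.

\begin{lem}\label{L1}
Let $\{\mathscr H_t\}$ be a filtration and $V\ge0$ a progressive process with
$\E[\int_t^TV_s\d s|\mathscr H_t]\le\eta$ for all $t\in[0,T]$.
\begin{enumerate}
\item[$(1)$] For $a>0$ and a continuous adapted process $\zeta\ge0$,
$$\E\Big(\int_0^T\zeta_tV_t\d t\Big)^a\le c_a\eta^a\,\E\sup_t\zeta_t^a.$$
\item[$(2)$] For $a\in(1,2]$ with conjugate exponent $a'$, and a progressive
process $\zeta\ge0$,
$$\Big\|\int_0^T\zeta_tV_t^{1/a'}\d t\Big\|_2\le c_a'\eta^{1/a'}\nm{\zeta}_{a;0,T}.$$
\end{enumerate}
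\end{lem}

\begin{proof}
By truncation we may assume that $\zeta$ and $V$ are bounded.

(1) We may also assume that $\zeta$ is increasing. Put
$A_t=\int_0^t\zeta_sV_s\d s$. For a partition $\{t_i\}$ of $[0,T]$, with
$\zeta_{t_{-1}}:=0$,
$$\E\sum_i\zeta_{t_i}\int_{t_i}^{t_{i+1}}V_s\d s
=\E\sum_i(\zeta_{t_i}-\zeta_{t_{i-1}})\int_{t_i}^TV_s\d s\le\eta\E\zeta_T.$$
Refining the partition proves the case $a=1$, with $c_1=1$. For $a>1$, apply
this case to $A^{a-1}\zeta$. It gives $\E A_T^a\le a\eta\E[A_T^{a-1}\zeta_T]$,
and H\"older's inequality concludes. For $a<1$, apply it to
$\zeta_{\cdot\wedge\tau}$. It gives $\E A_\tau\le\eta\E\zeta_\tau$ for all
stopping times $\tau\le T$, and Lenglart's domination inequality
\cite[Chapter IV, (4.7)]{RY} concludes.

(2) Put $A_t=\int_0^t\zeta_sV_s^{1/a'}\d s$. By H\"older's inequality and (1)
with exponent $2/a'$,
\begin{align*}
\E A_T^2&=2\E\int_0^TA_t\zeta_tV_t^{1/a'}\d t
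\le2\nm{\zeta}_{a;0,T}\Big\|\Big(\int_0^TA_t^{a'}V_t\d t\Big)^{1/a'}\Big\|_2\\
&\le c_a'\eta^{1/a'}\nm{\zeta}_{a;0,T}\|A_T\|_2.\qedhere
\end{align*}
\end{proof}

Let $X^{t,x}$ solve \eqref{E2} from $x$ at time $t$, and let $\bar X^{t,x}$ be
the same process for $b=0$. Both are flows of smooth diffeomorphisms
\cite[Chapter 4]{Ku}. Write $\E_t=\E[\,\cdot\,|\G_t]$. These flows are built
from $\G_T$ and the increments of $W$ after time $t$. So \eqref{CO} gives the
Markov property
\begin{equation}\label{MP}
\E[F(X_{[t,T]})|\F_t]=\E_t[F(X^{t,x})]\big|_{x=X_t}
\end{equation}
for every solution $X$ and every functional $F\ge0$, which may depend measurably
on $\G_T$. For a $\G_s$-measurable random function $\phi$ on $\R^d$, let
$$P_{t,s}\phi(x):=\E_t\phi(\bar X_s^{t,x}),\qquad t\le s.$$
Then $P_{t,s}=P_{t,t'}P_{t',s}$ for $t\le t'\le s$.

For smooth $\phi$ and a unit vector $e$, Bismut's formula (see \cite{EL}) reads
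\begin{equation}\label{BI}
\begin{split}
&\nn_eP_{t,s}\phi(x)=\E_t[\phi(\bar X_s^{t,x})M],\\
&M:=\frac1{s-t}\int_t^s\big\<\{\si^*(\si\si^*)^{-1}\}_\tau(\bar X^{t,x}_\tau)
\nn_e\bar X_\tau^{t,x},\d W_\tau\big\>.
\end{split}
\end{equation}
Its usual proof applies here, since it only shifts $W$, and this changes neither
$B$, nor the coefficients, nor $\phi$. Indeed, the derivative of $\bar X_\tau$
along the shift whose speed is the integrand of $M$ solves the same linear
equation as $\frac{\tau-t}{s-t}\nn_e\bar X_\tau$. Since $|\nn\Sigma|\le C$, we
have
\begin{equation}\label{BM}
\E_t|M|^j\le C_j(s-t)^{-j/2},\qquad j\ge1.
\end{equation}

\begin{lem}\label{L2}
Let $\ell>1$ and $t<s$. If $\phi$ is a $\G_s$-measurable random function with
$\|\phi\|_{\tilde L^\ell}\le1$ a.s., then
\begin{equation}\label{KR}
\E_t|\phi|(\bar X_s^{t,x})+\E_t|\phi|(X_s^{t,x})\le C_\ell(s-t)^{-\frac d{2\ell}}.
\end{equation}
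Consequently, if $h$ is a $\G_t$-progressive field with
$\|h_s\|_{\tilde L^p}\le\kappa_s$, then every solution $X$ satisfies
\begin{equation}\label{KR2}
\E\Big[\int_t^{t'}|h_s(X_s)|^{r'}\d s\Big|\F_t\Big]\le C(t'-t)^{r'\vv},
\qquad t\le t'\le T.
\end{equation}
\end{lem}

\begin{proof}
(a) Let $\phi\ge0$ be smooth, and let $m(t)$ be the essential supremum of
$\sup_xP_{t,s}\phi(x)$. Let $U$ be a ball with centre $x_0$ and radius $R\le1$.
The determinant $\Delta^x:=\det\nn\bar X_s^{t,x}$ is given by
$$\log\Delta^x=\sum_k\int_t^s\Big\{{\rm div}\Sigma^k_\tau\,\d\bW^k_\tau
-\tfrac12{\rm tr}\big[(\nn\Sigma_\tau^k)^2\big]\d\tau\Big\},$$
where $\Sigma^k$ are the columns of $\Sigma$, evaluated along $\bar X^{t,x}$.
The integrands here are bounded, and so is $\Sigma$. Hence, for $x\in U$, the
variable $w^x:=\e^{|\bar X_s^{t,x}-x_0|}/\Delta^x$ has bounded conditional
moments of every order. By a change of variables,
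$$\int_U\frac{\phi(\bar X_s^{t,x})^\ell}{w^x}\d x
\le\int_{\R^d}\phi(y)^\ell\e^{-|y-x_0|}\d y\le C.$$
H\"older's inequality therefore gives
$$\frac1{|U|}\int_UP_{t,s}\phi\,\d x
\le\frac C{|U|}\E_t\Big(\int_U(w^x)^{\frac1{\ell-1}}\d x\Big)^{1-\frac1\ell}
\le C_\ell R^{-d/\ell}.$$
With $t'=(t+s)/2$, formula \eqref{BI} applied to $P_{t',s}\phi$ gives
$|\nn P_{t,s}\phi|\le C(s-t)^{-1/2}m(t')$. Thus
$$m(t)\le C_\ell R^{-d/\ell}+CR(s-t)^{-1/2}m(t').$$
Take $R=c_0\sqrt{s-t}$ with $c_0$ small. The finite number
$m^*:=\sup_{t<s}(s-t)^{d/2\ell}m(t)$ then satisfies
$m^*\le C_\ell+\frac12m^*$. This proves the bound for $\bar X$ and smooth
$\phi$.

For measurable $\phi$, we may assume that $\phi\ge0$ is bounded with compact
support. Choose uniformly bounded smooth $\phi_j\ge0$, with a common compact
support, which converge to $\phi$ almost everywhere both for $\P\otimes\d y$ and
for the law of $(\omega,\bar X_s^{t,x})$. Apply the bound to
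$\phi_j/(1\vee\|\phi_j\|_{\tilde L^\ell})$ and let $j\to\infty$.

(b) Take $\ell=p/r'$ in (a). H\"older's inequality in time gives
$$\E_t\int_t^{t'}|h_s|^{r'}(\bar X^{t,x}_s)\d s
\le C\int_t^{t'}(s-t)^{-\frac{dr'}{2p}}\kappa_s^{r'}\d s\le C(t'-t)^{r'\vv}.$$
By \eqref{MP} and Khasminskii's lemma, $\int_t^T|b_s|^2(\bar X_s^{t,x})\d s$ has
bounded conditional exponential moments of every order. So the Girsanov density
which adds the drift $b$ by shifting $W$ has bounded conditional moments of
every order. By \eqref{CO}, this change of measure does not affect $\G_T$. Hence,
for $1<k<\ell$,
$$\E_t|\phi|(X_s^{t,x})\le C_k\big(\E_t|\phi|^k(\bar X_s^{t,x})\big)^{1/k}.$$
Applying (a) to $|\phi|^k$ with exponent $\ell/k$ completes the proof of
\eqref{KR}. Finally, \eqref{KR2} follows from \eqref{KR} and \eqref{MP} by the
same time integration.
\end{proof}

\subsection{Fisher information of the conditional law}

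In this subsection and the next, $\G_t$ is the filtration generated by $B$. Put
$a=\si\si^*+\tilde\si\tilde\si^*$. We sum over repeated indices.

We use the following fact from the $L^2$-theory of SPDEs
\cite[Chapters 4, 5]{Ro}. If $X_0$ has a density in $\bigcap_jW^{j,2}(\R^d)$,
then $\mu_t=\L_{X_t|\G_t}$ has a density $\rr_t$. For every $j$ it belongs to
$L^2(\Omega;C([0,T];W^{j,2}))$, and it solves
\begin{equation}\label{FP}
\d\rr_t=\big\{\tfrac12\pp_i\pp_j(a_t^{ij}\rr_t)-{\rm div}(b_t\rr_t)\big\}\d t
-{\rm div}(\tilde\si_t^k\rr_t)\d B_t^k.
\end{equation}
Let $I(\rr):=\int_{\{\rr>0\}}|\nn\rr|^2/\rr\,\d x$.

\begin{lem}\label{L3}
For any such initial density and any $t\in[0,T]$,
$$\E_t\int_t^TI(\rr_s)^{r/2}\d s\le C.$$
\end{lem}

\begin{proof}
Conditioning on $\G_t$ freezes $B_{[0,t]}$ and leaves an equation of the same
type on $[t,T]$. So we may take $t=0$. It suffices to show that
\begin{equation}\label{FI}
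\E\int_h^{2h}I(\rr_s)\d s\le C,\qquad 0<h\le T/2.
\end{equation}
Indeed, \eqref{FI} gives $\E\int_h^{2h}I(\rr_s)^{r/2}\d s\le Ch^{1-r/2}$, which
is summable over $h=2^{-j}T$.

The functional $I$ is convex and \eqref{FP} is linear. By a smooth partition of
unity we may therefore assume that $\rr_0$ is supported in a ball with centre
$x_0$ and radius $\sqrt h$.

For $\lambda>0$ and $y\ge0$, let
$H_\lambda(y)=(y+\lambda)\log(y+\lambda)-\lambda\log\lambda$. Its second
derivative $(y+\lambda)^{-1}$ is bounded, and $\int\rr_s\d x=1$. So It\^o's
formula applies to $\int H_\lambda(\rr_s)\d x$. After an integration by parts,
the drift of this process equals
$$\int\frac{-\frac12\<a\nn\rr,\nn\rr\>+\rr\<b-\frac12{\rm div}\,a,\nn\rr\>
+\frac12\sum_k|\<\tilde\si^k,\nn\rr\>+\rr\,{\rm div}\tilde\si^k|^2}
{\rr+\lambda}\,\d x.$$
The terms containing $|\tilde\si^*\nn\rr|^2$ cancel. Since
$\si\si^*\ge K^{-1}I$, the drift is at most
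$$-\frac1{4K}\int\frac{|\nn\rr_s|^2}{\rr_s+\lambda}\d x+C\mu_s(1+|b_s|^2).$$
As $\lambda\downarrow0$, $H_\lambda(y)$ decreases to $y\log y$. By monotone
convergence and \eqref{KR2},
\begin{equation}\label{EN}
\frac1{4K}\E\int_h^{2h}I(\rr_s)\d s\le C+\E\int\rr_h\log\rr_h\,\d x
-\E\int\rr_{2h}\log\rr_{2h}\,\d x.
\end{equation}

Apply \eqref{KR} with $\ell=2$ to $\phi=\rr_h/\|\rr_h\|_{L^2(\R^d)}$. It gives
$\E\|\rr_h\|_{L^2(\R^d)}\le Ch^{-d/4}$. By Jensen's inequality,
$$\E\int\rr_h\log\rr_h\,\d x\le2\,\E\log\|\rr_h\|_{L^2(\R^d)}\le-\tfrac d2\log h+C.$$
Next, \eqref{KR2} implies $\E|X_{2h}-x_0|^2\le Ch$. The entropy of $\rr_{2h}$
relative to the Gaussian law $N(x_0,hI)$ is non-negative, so
$$\E\int\rr_{2h}\log\rr_{2h}\,\d x\ge-\tfrac d2\log(2\pi h)
-\frac{\E|X_{2h}-x_0|^2}{2h}\ge-\tfrac d2\log h-C.$$
The logarithms cancel in \eqref{EN}, which proves \eqref{FI}.
\end{proof}

\subsection{Zvonkin's transformation by a backward SPDE}

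Let $t_1\in(0,T]$. Let $f$ be a smooth, real, $\G_t$-progressive field which
vanishes for $x$ outside a fixed compact set. Consider
\begin{equation}\label{BS}
\d u_t=-\big\{\tfrac12{\rm tr}(a_t\nn^2u_t)+\<b_t,\nn u_t\>
+\<\tilde\si_t^k,\nn v_t^k\>+f_t\big\}\d t+v_t^k\d B_t^k,\qquad u_{t_1}=0.
\end{equation}
The coefficients are smooth and $a-\tilde\si\tilde\si^*\ge K^{-1}I$. By
\cite{DM}, there is therefore a unique adapted solution such that, for every $j$,
$$u\in L^2(\Omega;C([0,t_1];W^{j,2})),\qquad
v\in L^2(\Omega\times[0,t_1];W^{j,2}).$$
The It\^o-Wentzell formula along $X^{t,x}$ and along $\bar X^{t,x}$ gives
\begin{equation}\label{DU}
u_t(x)=\E_t\int_t^{t_1}f_s(X_s^{t,x})\d s
=\int_t^{t_1}P_{t,s}\big(f_s+\<b_s,\nn u_s\>\big)(x)\d s.
\end{equation}
The first formula shows that $u$ is smooth in our sense. In particular,
$N_t:=\sup_x|\nn u_t(x)|$ is a bounded continuous process.

For a solution $X$ of \eqref{E2}, set
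$$\Psi_t:=\nn u_t(X_t),\qquad
z_t:=\big((\nn^2u_t)\si_t,\ (\nn^2u_t)\tilde\si_t+\nn v_t\big),\qquad
Z_t:=z_t(X_t).$$
Differentiate \eqref{BS} in $x_j$ and use the It\^o-Wentzell formula again. This
gives
\begin{equation}\label{AD}
\d\Psi^j_t=-\big\{\pp_jf_t+\<\pp_jb_t,\Psi_t\>+\<\pp_j\Sigma_t,Z_t\>\big\}(X_t)\d t
+(Z_t\d\bW_t)^j.
\end{equation}
The first block of $z$ controls the Hessian: $|\nn^2u|^2\le K|z|^2$.

\begin{lem}\label{L4}
There is $\delta_0>0$, depending only on the same data as $C$, such that the
following holds for every solution $X$.
\begin{enumerate}
\item[$(1)$] If $f$ is a component of $b$ and $0\le t_1-t\le\delta\le\delta_0$,
then
$$N_t\le C\delta^\vv,\qquad
\E\Big[\int_t^{t_1}|Z_s|^2\d s\Big|\F_t\Big]\le C\delta^\vv.$$
\item[$(2)$] If $t_1=T$ and $\xi:=(\int_0^T\sup_x|f_s(x)|^{r'}\d s)^{1/r'}$, then
$$\E\sup_tN_t^2+\E\int_0^T|Z_s|^2\d s\le C\E\xi^2.$$
\end{enumerate}
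\end{lem}

\begin{proof}
(a) Bounds on $N$. Fix $k\in(r,2)$, so that $\frac1k+\frac1{r'}<1$. Let $\phi$
be a smooth $\G_s$-measurable function with values in $\R^d$. By \eqref{BI},
\eqref{BM}, \eqref{KR} and H\"older's inequality with three factors,
\begin{equation}\label{G1}
\begin{split}
&|\nn P_{t,s}\<b_s,\phi\>|\le C\Lambda(t,s)\big(\E_t\|\phi\|_\infty^k\big)^{1/k},
\qquad \Lambda(t,s):=(s-t)^{-\frac12-\frac d{2p}}\kappa_s,\\
&|\nn P_{t,s}f_s|\le C(s-t)^{-\frac12}\big(\E_t\|f_s\|_\infty^k\big)^{1/k}.
\end{split}
\end{equation}
Moreover, $\int_t^{t'}\Lambda(t,s)\d s\le C(t'-t)^\vv$.

In case (1), let $N^*$ be the essential supremum of $N$ over
$\Omega\times[t,t_1]$. Then \eqref{DU} and \eqref{G1} give
$N^*\le C\delta^\vv(1+N^*)$. So $N^*\le C\delta^\vv$ if $\delta_0$ is small.

In case (2), put $\bar N_t=(\E_t\xi^k)^{1/k}$. Since $r<2$ and $k<r'$, the
inequalities of H\"older and Minkowski give
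$$\int_t^T(s-t)^{-\frac12}\big(\E_t\|f_s\|_\infty^k\big)^{1/k}\d s\le C\bar N_t.$$
Hence, by \eqref{DU} and \eqref{G1},
$$N_t\le C\bar N_t+C\int_t^T\Lambda(t,s)(\E_tN_s^k)^{1/k}\d s.$$
For $\lambda>0$, let $g(t)$ be the smallest constant such that
$N_s\le g(t)(\bar N_s+\lambda)$ a.s.\ for all $s\in[t,T]$. It is finite. Put
$g=0$ beyond $T$. Since $\E_t\bar N_s^k=\bar N_t^k$, we obtain
$$g(t)\le C+C\delta^\vv g(t)+Cg(t+\delta),\qquad\delta>0.$$
Choosing $\delta$ small and iterating gives $g(0)\le C$, independently of
$\lambda$. Thus $N_t\le C\bar N_t$. Doob's inequality with exponent $2/k>1$
yields
\begin{equation}\label{G2}
\E\sup_tN_t^2\le C\E\xi^2.
\end{equation}

(b) An energy inequality. We now bound $Z$. By \eqref{MP}, and by freezing
$B_{[0,t]}$ in case (1), it suffices to bound
$\E\int_t^{t_1}|z_s(X_s^{t,x})|^2\d s$ uniformly in $x$, with $t=0$ in case (2).
Since $z_s$ is continuous in space, Fatou's lemma lets us replace the starting
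point $x$ by a Gaussian law centred at $x$ with small variance. Then $\mu_s$ has
a density $\rr_s$ as in Subsection 3.2. Write $I_s=I(\rr_s)$.

By \eqref{AD} and $\Psi_{t_1}=0$,
$$\E\int_t^{t_1}|Z_s|^2\d s\le2\,\E\int_t^{t_1}\Psi_s^j
\big\{\pp_jf_s+\<\pp_jb_s,\Psi_s\>+\<\pp_j\Sigma_s,Z_s\>\big\}(X_s)\d s.$$
The last term of the integrand is at most $CN_s|Z_s|$. In the first two terms,
condition on $\G_s$ and integrate by parts in space:
\begin{align*}
&\Big|\int\pp_ju_s\big\{\pp_jf_s+\<\pp_jb_s,\nn u_s\>\big\}\rr_s\d x\Big|\\
&\le C\int(|f_s|+N_s|b_s|)\big(|\nn^2u_s|\rr_s+N_s|\nn\rr_s|\big)\d x\\
&\le C\big\{\mu_s(f_s^2)^{\frac12}+N_s\mu_s(|b_s|^2)^{\frac12}\big\}
\big\{\mu_s(|z_s|^2)^{\frac12}+N_sI_s^{\frac12}\big\}.
\end{align*}
Let $V_s:=1+I_s^{r/2}+\mu_s(|b_s|^{r'})$. By Young's inequality, both
$\mu_s(|b_s|^2)$ and $\mu_s(|b_s|^2)^{1/2}I_s^{1/2}$ are at most $V_s$.
Absorbing the terms with $z$ into the left hand side, which is finite, we get
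\begin{equation}\label{BO}
\E\int_t^{t_1}|Z_s|^2\d s\le C\,\E\int_t^{t_1}
\big\{\mu_s(f_s^2)+\mu_s(f_s^2)^{\frac12}N_sI_s^{\frac12}+N_s^2V_s\big\}\d s.
\end{equation}
By Lemma \ref{L3} and \eqref{KR2},
\begin{equation}\label{VB}
\E_s\int_s^{t_1}V_\tau\d\tau\le C,\qquad s\in[t,t_1].
\end{equation}

(c) In case (1) we have $|f|\le|b|$ and $N\le C\delta^\vv$. By \eqref{KR2}, the
first term on the right of \eqref{BO} is at most $C\delta^{2\vv}$. By
\eqref{VB}, the other two are at most $C\delta^\vv$.

In case (2), the first term is at most $C\E\xi^2$. So is the third, by
\eqref{VB}, Lemma \ref{L1}(1) with $a=1$, and \eqref{G2}. By H\"older's
inequality and Lemma \ref{L1}(1) with $a=2/r$, the second is at most
$$\|\xi\|_2\Big\|\Big(\int_0^TN_s^rV_s\d s\Big)^{1/r}\Big\|_2
\le C\|\xi\|_2\Big\|\sup_sN_s\Big\|_2\le C\E\xi^2.\qedhere$$
\end{proof}

\subsection{Stability for regular coefficients}

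We return to an arbitrary common filtration. Let $(b^i,\Sigma^i)$, $i=0,1$, be
regular, with solutions $X^i$ and conditional laws $\mu^i$. Let $\alpha$ be as
in Theorem \ref{T2}(2).

A convex combination of $\si^0$ and $\si^1$ may be degenerate. To avoid this, we
extend the space by an independent copy $W'$ of $W$ and use $(W,W')$ as the
private noise. For $\theta\in[0,\frac\pi2]$, let $b_{(\theta)}$,
$\tilde\si_{(\theta)}$ and $X_0^{(\theta)}$ be the convex combinations of the
two sets of data with weights $\cos^2\theta$ and $\sin^2\theta$. Let
$$\si_{(\theta)}:=\big(\si^0\cos^2\theta+\si^1\sin^2\theta,\
(\si^1-\si^0)\sin\theta\cos\theta\big).$$
Then
$$\si_{(\theta)}\si_{(\theta)}^*=\si^0(\si^0)^*\cos^2\theta+\si^1(\si^1)^*\sin^2\theta,$$
and the same identity holds for the derivatives in $x$. So these coefficients
are regular with the same constants, and $|\pp_\theta\Sigma_{(\theta)}|\le\alpha$.
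Let $X^{(\theta)}$ be the corresponding solution. It equals $X^0$ for
$\theta=0$ and $X^1$ for $\theta=\frac\pi2$. Put
$$\mathscr R_\theta:=\|X_0^1-X_0^0\|_2
+\Big\|\int_0^T|b_t^1-b_t^0|(X_t^{(\theta)})\d t\Big\|_2+\nm{\alpha}_{2;0,T}.$$

\begin{lem}\label{L5}
For regular coefficients and any common filtration,
\begin{equation}\label{RS}
\Big\|\sup_{[0,T]}|X^1-X^0|\Big\|_2+\nm{\,\|\mu^1-\mu^0\|_{var}}_{r;0,T}
\le C\int_0^{\pi/2}\mathscr R_\theta\d\theta.
\end{equation}
\end{lem}

\begin{proof}
By approximation we may assume that the initial values are bounded. We may also
take $\alpha_t=\sup_x|\Sigma^1_t-\Sigma^0_t|$, which is bounded. In (a) and (b)
the common filtration is generated by $B$.

Fix $\theta$ and drop it from the notation. A dot denotes $\pp_\theta$. The
derivative $J=\pp_\theta X^{(\theta)}$ exists in $L^2(\Omega;C([0,T];\R^d))$ and
solves
$$\d J_t=(\nn_{J_t}b_t+\dot b_t)(X_t)\d t+(\nn_{J_t}\Sigma_t+\dot\Sigma_t)(X_t)\d\bW_t.$$
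Combining this with \eqref{AD}, for any $f$ as in Subsection 3.3, we find
\begin{equation}\label{PJ}
\begin{split}
\d\<\Psi_t,J_t\>={}&\big\{-\nn_{J_t}f_t+\<\Psi_t,\dot b_t\>+\<Z_t,\dot\Sigma_t\>\big\}\d t\\
&+\big\<Z_t^*J_t+(\nn_{J_t}\Sigma_t+\dot\Sigma_t)^*\Psi_t,\d\bW_t\big\>,
\end{split}
\end{equation}
where all fields are evaluated at $X_t$.

(a) The pathwise distance. Let $0\le t_0<t_1\le T$ with
$t_1-t_0\le\delta\le\delta_0$. For $l=1,\dots,d$, let $(\Psi^{[l]},Z^{[l]})$
correspond to the choice of the $l$-th component of $b$ as $f$. Put
$$Y_t^l:=J_t^l+\<\Psi_t^{[l]},J_t\>,\qquad G_t^2:=1+\sum_l|Z_t^{[l]}|^2.$$
Thus $Y$ is the image of $J$ under the differential of Zvonkin's map
$x\mapsto x+u_t(x)$. By Lemma \ref{L4}(1), for small $\delta$ and
$t\in[t_0,t_1]$,
$$\tfrac12|J_t|\le|Y_t|\le\tfrac32|J_t|,\qquad
\E\Big[\int_t^{t_1}G_s^2\d s\Big|\F_t\Big]\le C\delta^\vv.$$
By \eqref{PJ}, the term $\nn_Jb$ cancels in $\d Y$. The remaining drift of $Y$
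is bounded by $C(|\dot b|+\alpha G)$, and its diffusion coefficient by
$C(G|J|+\alpha)$. Doob's inequality gives
\begin{align*}
\Big\|\sup_{[t_0,t_1]}|J|\Big\|_2\le C\Big\{&\|J_{t_0}\|_2+\mathscr R_\theta
+\Big\|\int_{t_0}^{t_1}\alpha_sG_s\d s\Big\|_2\\
&+\Big(\E\int_{t_0}^{t_1}G_s^2|J_s|^2\d s\Big)^{\frac12}\Big\}.
\end{align*}
By Lemma \ref{L1}(2) with $a=2$, the third term is at most
$C\nm{\alpha}_{2;0,T}$. By Lemma \ref{L1}(1) with $a=1$, the last term is at most
$C\delta^{\vv/2}\|\sup_{[t_0,t_1]}|J|\|_2$, which can be absorbed for small
$\delta$. Iterating over finitely many intervals yields
$\|\sup_{[0,T]}|J|\|_2\le C\mathscr R_\theta$. Integration in $\theta$ bounds
the first term in \eqref{RS}.

(b) The total variation. Let $f$ and $\xi$ be as in Lemma \ref{L4}(2). Take
expectations in \eqref{PJ} and use $\Psi_T=0$:
\begin{align*}
\Big|\pp_\theta\E\int_0^Tf_t(X_t^{(\theta)})\d t\Big|
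&=\Big|\E\<\Psi_0,J_0\>+\E\int_0^T\big\{\<\Psi_t,\dot b_t\>
+\<Z_t,\dot\Sigma_t\>\big\}\d t\Big|\\
&\le C\|\xi\|_2\mathscr R_\theta.
\end{align*}
Since $f$ is $\G_t$-adapted, it follows that
\begin{equation}\label{TV}
\E\int_0^T(\mu_t^1-\mu_t^0)(f_t)\d t\le C\|\xi\|_2\int_0^{\pi/2}\mathscr R_\theta\d\theta.
\end{equation}
Choose $\phi_j\in C_c^\infty(\R^d)$ with $\phi_1=0$ and $|\phi_j|\le1$ such that
$\|\mu-\nu\|_{var}=\sup_j(\mu-\nu)(\phi_j)$ for all $\mu,\nu$. Fix
$L\in\mathbb N$. Let $D_t=\max_{j\le L}(\mu_t^1-\mu_t^0)(\phi_j)$, and let $j_t$
be the smallest maximizer. Put
$$S_t:=\int_0^tD_s^r\d s,\qquad f_t:=D_t^{r-1}S_t^{\frac2r-1}\phi_{j_t}.$$
This field is smooth and progressive, and $\xi\le S_T^{1/r}$ because $r<2$. The
left hand side of \eqref{TV} equals $\frac r2\E S_T^{2/r}$. Hence
$\nm{D}_{r;0,T}\le C\int_0^{\pi/2}\mathscr R_\theta\d\theta$. Letting
$L\to\infty$ bounds the second term in \eqref{RS}.

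(c) A general common filtration. The process
$\zeta_t=(b_t^0,\Sigma_t^0,b_t^1,\Sigma_t^1,\alpha_t,\kappa_t)$ takes values in
a compact metric space, when the fields carry the topology of locally uniform
convergence of all derivatives.

First suppose that, for a deterministic partition $0=s_0<\dots<s_M=T$, it equals
$\zeta_{s_i}$ on $[s_i,s_{i+1})$, with $\zeta_0$ deterministic. The increments
of $B$ after $s_i$ are independent of $\G_{s_i}$. By the randomization lemma for
probability kernels \cite{Ka}, the joint law of $(B,\zeta)$ is therefore
reproduced by setting successively
$$\zeta_{s_i}=F_i\big(B_{[0,s_i]},\zeta_{s_1},\dots,\zeta_{s_{i-1}},U_i\big),$$
where the $F_i$ are measurable and the $U_i$ are independent uniform variables.
Construct $U_i$ from the increment on $[s_{i-1},s_i]$ of a new independent real
Brownian motion $B'$. The new coefficients are adapted to the filtration of
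$(B,B')$. So (a) and (b) apply, with common noise $(B,B')$ and coefficients
$(\tilde\si^i,0)$. In both constructions, $(B,\zeta)$ is independent of
$(X_0^0,X_0^1,W,W')$, and $\mu^0,\mu^1$ are the same functions of $(B,\zeta)$.
Hence both sides of \eqref{RS} are unchanged, and \eqref{RS} holds in this case.

In general, by Doob's approximation lemma \cite[Chapter IX, \S5]{Do}, $\zeta$ is
a limit in $\d t\otimes\P$-measure of step processes obtained by sampling
$\zeta$ at the left endpoints of deterministic partitions. On the first interval
we use a fixed admissible value. Sampling preserves all pointwise bounds, and
the $L^q$-norms of the sampled $\kappa$ converge. The coefficients are uniformly
Lipschitz, so for each $\theta$ the solutions converge in
$L^2(\Omega;C([0,T];\R^d))$. The right hand side of \eqref{RS} converges by
dominated convergence. The left hand side is lower semicontinuous, by \eqref{WW}
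and Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

(a) Approximation. Let $\eta_j$ be standard mollifiers, and let
$\chi\in C_c^\infty(\R^d;[0,1])$ equal $1$ near the origin. Put
$$b_t^{[j]}:=1_{\{\kappa_t\le j\}}\chi(\cdot/j)(b_t*\eta_j),\qquad
\Sigma_t^{[j]}:=\Sigma_t*\eta_j.$$
Then $|\Sigma^{[j]}-\Sigma|\le C/j$ and $b_t^{[j]}\to b_t$ in $L^p_{loc}$. For
large $j$ these coefficients are regular, with $2K$ and $\kappa\wedge j$ in
place of $K$ and $\kappa$. Let $X^{[j]}$ be the solutions starting from $X_0$.
By \eqref{KR2}, $\E\sup_t|X_t^{[j]}-X_0|^2\le C$.

We need the following observation. Let $Y^j$ be processes with
$\sup_j\E\sup_t|Y^j_t|^2<\infty$. Suppose that
$\E|\phi|(Y_t^j)\le C_\ell t^{-d/2\ell}$ for all $t>0$, all $\ell>1$ and all
$\G_t$-measurable $\phi$ with $\|\phi\|_{\tilde L^\ell}\le1$. Let $h^j$ be
$\G_t$-progressive fields with $\|h_t^j\|_{\tilde L^p}\le2\kappa_t$ and
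$h_t^j\to0$ in $L^p_{loc}$ for every $(t,\omega)$. Then
\begin{equation}\label{CV}
\lim_{j\to\infty}\Big\|\int_0^T|h_t^j|(Y_t^j)\d t\Big\|_2=0.
\end{equation}
Indeed, as in \eqref{KR2}, $\E\int_0^T|h_t^j|^{r'}(Y_t^j)\d t\le C$. Since
$r'>2$, it suffices to prove convergence in $L^1(\P)$. The contribution of
$\{|Y_t^j|>R\}$ is $O(1/R)$, uniformly in $j$. For the rest, divide
$h_t^j1_{\{|\cdot|\le R\}}$ by its $L^p(\R^d)$-norm. The Cauchy-Schwarz
inequality and the hypothesis with $\ell=p/2$ give
$$\E\big[(|h_t^j|1_{\{|\cdot|\le R\}})(Y_t^j)\big]
\le Ct^{-\frac d{2p}}\big(\E\|h_t^j\|_{L^p(\{|x|\le R\})}^2\big)^{1/2}.$$
The time integral of the right hand side tends to zero by dominated convergence.

(b) Existence. Apply Lemma \ref{L5} to the approximations with indices $j$ and
$k$. By Lemma \ref{L2}, the observation applies to the interpolating solutions,
along any sequences $j,k\to\infty$ and any choice of $\theta$. So $X^{[j]}$ is a
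Cauchy sequence in $L^2(\Omega;C([0,T];\R^d))$. Its limit $X$ has the
adaptedness and the moment bound claimed in (1).

The bound $\E|\phi|(X_t)\le C_\ell t^{-d/2\ell}$ passes to the limit for smooth
$\phi$. It extends to measurable $\phi$ as in the proof of Lemma \ref{L2}. In
particular, $\E\int_0^T|b_t(X_t)|^2\d t<\infty$. Next,
\begin{align*}
|b_t^{[j]}(X_t^{[j]})-b_t(X_t)|\le{}&|b_t^{[j]}-b_t^{[k]}|(X_t^{[j]})
+|b_t^{[k]}(X_t^{[j]})-b_t^{[k]}(X_t)|\\
&+|b_t^{[k]}-b_t|(X_t).
\end{align*}
Let $j\to\infty$ and then $k\to\infty$. By \eqref{CV}, the drift integrals
converge. The stochastic integrals converge because $\Sigma$ is Lipschitz. Hence
$X$ solves \eqref{E2}.

(c) Uniqueness. Let $\hat X$ be any solution starting from $X_0$. Put
$$g_t:=\{\si_t^*(\si_t\si_t^*)^{-1}b_t\}(\hat X_t),\qquad
A_t:=\int_0^t|g_s|^2\d s,\qquad \tau_j:=T\wedge\inf\{t:A_t\ge j\},$$
$$\Q_j:=\exp\Big[-\int_0^{\tau_j}\<g_s,\d W_s\>-\tfrac12A_{\tau_j}\Big]\P,\qquad
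\hat W_t:=W_t+\int_0^{t\wedge\tau_j}g_s\d s.$$
By Girsanov's theorem and \eqref{CO}, under $\Q_j$ the pair $(\hat W,B)$ is an
$\F_t$-Brownian motion, and $\hat W$ is an $\F_t\vee\G_T$-Brownian motion.
Moreover, $\Q_j=\P$ on $\F_0\vee\G_T$. Let $\omega^0$ be the identity map from
$\Omega$ to $(\Omega,\G_T)$. Then $(X_0,\hat W,\omega^0)$ has the same law under
$\Q_j$ as $(X_0,W,\omega^0)$ has under $\P$.

Up to time $\tau_j$, the process $\hat X$ solves the Lipschitz equation without
drift driven by $(\hat W,B)$. Hence $\hat X_{\cdot\wedge\tau_j}$, $A_{\tau_j}$,
$W$ and $\d\P/\d\Q_j$ are measurable functions of $(X_0,\hat W,\omega^0)$, and
these functions do not depend on the choice of $\hat X$. So the $\P$-law of
$(\hat X,W,\omega^0)$, restricted to $\{A_T<j\}$, is the same for all solutions.
Since $A_T<\infty$ a.s., the whole law is the same. The solution from (b) has
the form $X=\Xi(X_0,W,\omega^0)$ with $\Xi$ measurable. Therefore
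$\hat X=\Xi(X_0,W,\omega^0)=X$ a.s.

(d) The estimate \eqref{ST}. We may replace $(b^1,\Sigma^1)$ by
$(b^0,\Sigma^0)$ after time $t$, and set $\alpha=\beta=0$ there. The
approximation in (a) preserves the bounds by $\alpha$ and $\kappa\beta$. For the
approximating coefficients, write $|b_\tau^1-b_\tau^0|=\beta_\tau h_\tau$ with
$\|h_\tau\|_{\tilde L^p}\le\kappa_\tau$. For an interval $[s',t']\subset[0,T]$,
estimate \eqref{KR2} shows that
$V_\tau=1_{[s',t']}(\tau)h_\tau(X_\tau^{(\theta)})^{r'}$ satisfies the
hypothesis of Lemma \ref{L1} with $\eta=C(t'-s')^{r'\vv}$. By Lemma \ref{L1}(2)
with $a=r$,
$$\Big\|\int_{s'}^{t'}|b_\tau^1-b_\tau^0|(X_\tau^{(\theta)})\d\tau\Big\|_2
\le C(t'-s')^\vv\nm{\beta}_{r;s',t'}.$$
Use this on $[0,s]$ and on $[s,t]$ in Lemma \ref{L5}. This gives \eqref{ST} for
the approximations. By (b) and (c), their solutions converge to $X^0$ and $X^1$.
The left hand side of \eqref{ST} is lower semicontinuous, so \eqref{ST} follows.
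\qed

\end{document}
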